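\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Optimal Second-Order Error Exponent of Codes from Kronecker Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest block error probability of codes spanned by rows of a Kronecker
power is determined up to the second term of its double exponent, for every
binary polarizing kernel in reduced form, every symmetric channel, and every
rate below capacity. Successive cancellation never attains this term, and it is
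outperformed in decoding time $2^{N^\alpha}\mathrm{poly}(N)$ for each $\alpha>0$.
\end{abstract}

\section{Introduction}
A polar code~\cite{Arikan} of length $N=\ell^n$ is spanned by some of the rows
of $G^{\otimes n}$, where $G$ is an $\ell\times\ell$ matrix called the kernel.
Under successive cancellation (SC) decoding, its error probability is doubly
exponentially small in $n$. The leading term of the double exponent was found
in~\cite{AT,KSU}. The next term, of order $\sqrt n$, is where the rate and the
channel enter. Tanaka and Mori~\cite{TM} and Hassani and Urbanke~\cite{HU}
identified it, and \cite{HMTU} treats general kernels.

Tanaka and Mori also bounded this term for an arbitrary choice of rows and an
arbitrary decoder, by means of the minimum distance. That bound ignores the
channel and exceeds the SC value, and they asked whether SC decoding is optimal
to second order. For Ar\i kan's kernel two facts are now available.
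Maximum-likelihood (ML) decoding of the polar code itself gains
nothing~\cite{HU,HMTU}. On the other hand, the heaviest rows span a Reed--Muller
code, and these codes achieve capacity~\cite{KKMPSU,RP,AS,Pfister}. Combined
with a threshold argument in the style of~\cite{TZ}, this shows that the
distance bound is attained for that kernel. The capacity proofs depend on a
transitive automorphism group, which a general kernel does not provide.

This paper finds the optimal second-order term for general kernels. It is given
by a Gaussian integral with one parameter $\nu(G)\in(0,1]$, computed from $G$ by
a quadratic program. It is always strictly better than the SC value, and it
meets the distance bound exactly when $\nu(G)=1$. The same integral, with
$\alpha\nu(G)$ in place of $\nu(G)$, is achievable in decoding time
$2^{N^\alpha}\mathrm{poly}(N)$. To our knowledge this last statement is new even
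for Ar\i kan's kernel.

\section{Problem}
\label{sec:prob}
Throughout, a channel is a binary-input memoryless symmetric channel with a
finite output alphabet. We write $I(W)$ for the capacity of $W$ in bits and
$Z(W)$ for its Bhattacharyya parameter.

Let $G$ be an invertible binary matrix with rows $g_1,\ldots,g_\ell$. The
partial distance $D_i$ is the Hamming distance from $g_i$ to the span of
$g_{i+1},\ldots,g_\ell$. We assume that $G$ is \emph{polarizing}, meaning that
some $D_i$ exceeds $1$, and \emph{reduced}, meaning that $g_i$ has weight $D_i$
for all $i$. Any kernel can be reduced by adding later rows to earlier ones.
This changes neither the $D_i$ nor the channels seen by the SC decoder.

Put $\lambda_i=\log_\ell D_i\in[0,1]$. Let $\sE$ and $\sV$ be the mean and the
variance of $\lambda_i$ for $i$ uniform on $[\ell]=\{1,\ldots,\ell\}$. Since
$D_1=1$ and $G$ is polarizing, both are positive. The rows of $G^{\otimes n}$ are
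\[
g_u=g_{u_1}\otimes\cdots\otimes g_{u_n},\qquad u\in[\ell]^n,
\]
and $g_u$ has weight $\ell^{\lambda(u)}$, where $\lambda(u)=\sum_k\lambda_{u_k}$.
For $\cA\subseteq[\ell]^n$, let $C(\cA)$ be the span of $\{g_u:u\in\cA\}$. Let
$P_e(C,W)$ be the block error probability of a code $C$ on $W$ under ML decoding
with uniform tie breaking. Our object of study is
\[
P^*(n,R)=\min_{|\cA|\ge RN}P_e(C(\cA),W).
\]

Define $\theta_n(t)=n\sE+t\sqrt{n\sV}$. We say that error probabilities $P_n$
have \emph{second-order term} $t$ if
\[
\log_\ell\log_2(1/P_n)=\theta_n(t)+o(\sqrt n).
\]
Let $Q$ be the standard Gaussian tail function. Polar codes of rate $R$ under SC
decoding have second-order term $Q^{-1}(R/I(W))$, and the minimum distance
prevents any choice of rows from exceeding $Q^{-1}(R)$~\cite{TM,HMTU}.

\section{Main Result}
\label{sec:main}
For $\mu\ge0$, let $\cF^\mu\subseteq\mathbb{F}_2^\ell$ be the span of the rows
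$g_i$ with $\lambda_i\ge\mu$. Recall that an information set of a linear code is
a set of coordinates onto which the code projects bijectively.

\begin{definition}
\label{def:nu}
A rearrangement $b\in\mathbb{R}^\ell$ of $(\lambda_1,\ldots,\lambda_\ell)$ is
\emph{admissible} if $J^\mu=\{a:b_a\ge\mu\}$ is an information set of $\cF^\mu$
for every $\mu\ge0$. Let $s$ be the point of smallest Euclidean norm in the
convex hull of the admissible vectors, and set
\[
\nu(G)=1-\frac{1}{\ell\,\sV}\sum_{a=1}^\ell(s_a-\sE)^2.
\]
\end{definition}

Lemma~\ref{lem:basis} will show that $0<\nu(G)\le1$. For $\nu\in(0,1]$ and a
standard Gaussian variable $\xi$, let
\begin{equation}
\label{eq:rho}
\rho_\nu(t)=\EE\min\left\{I(W),\
Q\!\left(\frac{t-\sqrt{1-\nu}\,\xi}{\sqrt\nu}\right)\right\}.
\end{equation}
This continuous function falls from $I(W)$ to $0$, and it is strictly decreasing
wherever it is below $I(W)$. Hence for $R\in(0,I(W))$ the equation
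$\rho_\nu(t)=R$ has a unique solution $t_\nu(R)$.

\begin{theorem}
\label{th:main}
Let $G$ be polarizing and reduced, let $\nu=\nu(G)$, and let $0<R<I(W)<1$. Then
\[
\log_\ell\log_2\frac1{P^*(n,R)}=n\sE+t_\nu(R)\sqrt{n\sV}+o(\sqrt n).
\]
\end{theorem}

\begin{theorem}
\label{th:alg}
Under the same assumptions, let $\alpha\in(0,1]$ and $t<t_{\alpha\nu}(R)$. For
all large $n$ there is a code $C(\cA)$ of rate at least $R$ with a decoder that
uses $2^{N^\alpha}\mathrm{poly}(N)$ arithmetic operations and has block error
probability $o\bigl(2^{-\ell^{\theta_n(t)}}\bigr)$.
\end{theorem}

To compare with the known values, let $q$ denote the second argument of the
minimum in~\eqref{eq:rho}. Then $0<q<1$ and $\EE q=Q(t)$. Also
$I(W)q<\min\{I(W),q\}\le q$. Therefore, for every $\nu\in(0,1]$,
\begin{equation}
\label{eq:compare}
Q^{-1}\bigl(R/I(W)\bigr)<t_\nu(R)\le Q^{-1}(R).
\end{equation}
Equality on the right requires $q\le I(W)$ almost surely at $t=t_\nu(R)$, which
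happens exactly when $\nu=1$. As $\nu\to0$, the function $\rho_\nu(t)$ tends to
$I(W)Q(t)$. Thus $t_{\alpha\nu}(R)$ passes continuously from the SC value to the
optimum as $\alpha$ goes from $0$ to $1$.

\section{Proof}
\subsection{Outline}
A code with error probability about $2^{-\ell^\theta}$ must lie, up to a bounded
change of $\theta$, inside
\[
C_\theta=C(\{u:\lambda(u)\ge\theta\}).
\]
We compute the mutual information of $C_\theta$ and then turn all of it into
rate. There are four steps. First, we assign to each coordinate of $C_\theta$ a
local rate, whose limiting distribution is that of the variable $q$ above.
Second, we show that each coordinate carries the smaller of its local rate and
$I(W)$. Third, we select rows of $C_\theta$ which span a decodable code whose
dimension is almost the mutual information. Fourth, we bootstrap a small error
probability to one that is exponentially small in the minimum distance. The
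converse needs only the first step.

\subsection{Preliminaries}
For $v\in[\ell]^k$, let $W_v$ be the channel of index $v$ in SC decoding of
$G^{\otimes k}$ over $W$. We use two results of Korada, \c{S}a\c{s}o\u{g}lu, and
Urbanke~\cite{KSU}. For one step,
\begin{equation}
\label{eq:ksu}
Z(W_i)\le2^\ell Z(W)^{D_i},\qquad i\in[\ell].
\end{equation}
For fixed $W$ and $0<\beta<\sE$, the fraction of $v\in[\ell]^k$ with
$Z(W_v)\le2^{-\ell^{\beta k}}$ tends to $I(W)$ as $k\to\infty$. We need the lower
bound on this fraction uniformly in $W$.

\begin{lemma}
\label{lem:uniform}
There are numbers $\varepsilon_k\to0$ such that, for every channel $W$, at least
a fraction $I(W)-\varepsilon_k$ of the $v\in[\ell]^k$ satisfy
$Z(W_v)\le2^{-\ell^{k\sE/2}}$.
\end{lemma}
\begin{IEEEproof}
A channel is a mixture of binary symmetric channels with crossover probability
$(1-\omega)/2$, where the receiver knows the reliability $\omega\in[0,1]$. Round
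$\omega$ down to a multiple of $1/M$. Round the resulting masses down to
multiples of $1/M^2$, and move the remainder to $\omega=0$. This degrades $W$ to
one of finitely many channels, at a loss in capacity that vanishes uniformly as
$M\to\infty$. Degrading $W$ cannot decrease any $Z(W_v)$. Apply the cited limit
to the finite family, and then let $M\to\infty$.
\end{IEEEproof}

\begin{lemma}
\label{lem:distance}
The minimum distance of $C(\cA)$ is $\min_{u\in\cA}\ell^{\lambda(u)}$.
\end{lemma}
\begin{IEEEproof}
The row weights give the upper bound. Write a nonzero word as
$\sum_ig_i\otimes w_i$, and take the least $i$ with $w_i\ne0$. At each position in
the support of $w_i$, the corresponding $\ell$ coordinates have weight at least
$D_i$. By induction the word has weight at least $\ell^{\lambda(u)}$, where $u$ is
the lexicographically first row that occurs in it.
\end{IEEEproof}

The next lemma is multistage decoding~\cite{IH} with outer polar codes. Let
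$\cB\subseteq[\ell]^m$ carry a linear order $\prec$. Send $\sum_{u\in\cB}U_ug_u$
over $W$, where the $U_u$ are independent uniform bits. Let $W^{[u]}$ be the
channel from $U_u$ to the received word together with $(U_{u'})_{u'\prec u}$. By
linearity it is symmetric.

\begin{lemma}
\label{lem:multi}
For $\cA\subseteq\cB\times[\ell]^k$, the code $C(\cA)$ has a decoder with error
probability at most $\sum_{(u,v)\in\cA}Z(W^{[u]}_v)$ that uses
$2^{|\cB|}\mathrm{poly}(\ell^{m+k})$ operations.
\end{lemma}
\begin{IEEEproof}
The word $\sum a_{u,v}\,g_u\otimes g_v$ consists of $\ell^k$ blocks from $C(\cB)$.
The values of $U_u$ in these blocks form the vector $\sum_va_{u,v}g_v$. Decode
these vectors in the order $\prec$, each by SC over $\ell^k$ copies of $W^{[u]}$.
Each likelihood of $W^{[u]}$ is a sum of at most $2^{|\cB|}$ terms.

If all the $a_{u,v}$ were uniform, the decision on $a_{u,v}$ given the true
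earlier values would be wrong or tied with probability at most $Z(W^{[u]}_v)$.
By symmetry this probability is the same for every value of $(a_{u,v})$. So the
bound still holds when the coefficients outside $\cA$ are zero, and a union bound
finishes the proof.
\end{IEEEproof}

\subsection{Local Rates}
The vector $s$ is the minimum-norm base of a polymatroid. The support property
in the next lemma comes from the tightness of its level sets, an idea due to
Fujishige~\cite{Fujishige}.

\begin{lemma}
\label{lem:basis}
One has $0<\nu(G)\le1$. Write $s=\EE b$ for a random admissible vector $b$. For
every $b$ of positive probability there are vectors $h_a\in\cF^{b_a}$,
$a\in[\ell]$, with $h_a(a)=1$ and
\begin{equation}
\label{eq:tri}
h_a(a')\ne0,\ a'\ne a\ \Longrightarrow\ b_{a'}<b_a\ \text{and}\ s_{a'}\ge s_a.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Fix any order of the coordinates. The positions that occur as the first nonzero
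entry of a word of $\cF^\mu$ form an information set. These sets are nested in
$\mu$, so they define an admissible vector. For this vector,
\begin{equation}
\label{eq:tight}
|J^\mu\cap A|=\dim\cF^\mu|_A
\end{equation}
for all $\mu$ and all initial segments $A$ of the order. For an arbitrary
admissible vector and an arbitrary $A$, \eqref{eq:tight} holds with $\le$.

All admissible vectors have the same norm, and they and $s$ have mean $\sE$.
Hence $0\le\nu(G)\le1$, and $\nu(G)=0$ would force every admissible vector to
equal $s$. Any coordinate may be listed first. So for $\mu=\max_i\lambda_i$, a
single information set would then contain every coordinate on which $\cF^\mu$ is
not identically zero. Such a code contains a word of weight one, contrary to
Lemma~\ref{lem:distance}. Thus $\nu(G)>0$.

Minimality of $\|s\|$ gives $\langle s,b'\rangle\ge\langle s,s\rangle$ for all
admissible $b'$. Every $b$ of positive probability therefore minimizes
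$\langle s,\cdot\rangle$ among admissible vectors. With $A_y=\{a:s_a\le y\}$,
\[
\langle s,b\rangle=\int_0^1\!\!\int_0^1
\bigl(\dim\cF^\mu-|J^\mu\cap A_y|\bigr)\,d\mu\,dy.
\]
Ordering the coordinates by increasing $s_a$ minimizes the integrand for all
$(\mu,y)$ at once. The integrand is a step function, so every minimizer $b$
satisfies~\eqref{eq:tight} for all $\mu$ and all $A=A_y$.

Let $h_a$ be the word of $\cF^{b_a}$ that is $1$ at $a$ and $0$ on the rest of
$J^{b_a}$. This gives the first conclusion of~\eqref{eq:tri}. If $y<s_a$, then
$h_a$ vanishes on $J^{b_a}\cap A_y$, which by~\eqref{eq:tight} is an information
set of $\cF^{b_a}|_{A_y}$. So $h_a$ vanishes on $A_y$, which is the second
conclusion.
\end{IEEEproof}

For a linear code $C$ and a set $T$ of coordinates with complement $\bar T$,
write $\rk(T)=\dim C|_T$, and define
\[
M(C)=\min_T\bigl\{\rk(T)+I(W)|\bar T|\bigr\}.
\]
If $X$ has any distribution on $C$ and $Y$ is the received word, then
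$I(X;Y)\le H(X_T)+I(W)|\bar T|$ for each $T$. Hence
\begin{equation}
\label{eq:cut}
I(X;Y)\le M(C).
\end{equation}

\begin{proposition}
\label{prop:local}
If $\theta=\theta_n(t)+o(\sqrt n)$, then $M(C_\theta)/N\to\rho_\nu(t)$.
\end{proposition}
\begin{IEEEproof}
Take independent copies $b^1,\ldots,b^n$ of $b$, with vectors $h^k_a$ from
Lemma~\ref{lem:basis}. For a coordinate $x\in[\ell]^n$, put
\[
b(x)=\sum_kb^k_{x_k},\quad s(x)=\sum_ks_{x_k},\quad
h_x=\bigotimes_kh^k_{x_k}.
\]
Let $J=\{x:b(x)\ge\theta\}$. Each $b^k$ is a rearrangement of $(\lambda_i)$, so
$|J|=\dim C_\theta$. For $x\in J$ we have $h_x\in C_\theta$. By~\eqref{eq:tri},
the matrix $(h_x(x'))_{x,x'\in J}$ is unitriangular when $J$ is sorted by $b(x)$.
Thus $J$ is an information set of $C_\theta$, and $\{h_x:x\in J\}$ is a basis.

Define the local rate $r(x)=P(x\in J)$. Averaging $\rk(T)\ge|J\cap T|$ gives
$\rk(T)\ge\sum_{x\in T}r(x)$ for every $T$. Hence
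\begin{equation}
\label{eq:Mlow}
M(C_\theta)\ge\sum_x\min\{I(W),r(x)\}.
\end{equation}
Next let $T_\sigma=\{x:s(x)\le\sigma\}$. By~\eqref{eq:tri}, $h_x$ vanishes on
$T_\sigma$ whenever $x\notin T_\sigma$. So $\rk(T_\sigma)\le|J\cap T_\sigma|$, and
averaging gives
\begin{equation}
\label{eq:Mup}
M(C_\theta)\le\sum_{x\in T_\sigma}r(x)+I(W)|\bar T_\sigma|.
\end{equation}

For fixed $x$, the variable $b(x)$ is a sum of independent bounded terms. Its
mean is $s(x)$ and its variance is $\sum_k\Var(b_{x_k})$. Moreover,
\[
\frac1\ell\sum_a\Var(b_a)=\frac{\EE\|b\|^2-\|s\|^2}{\ell}=\nu\sV>0.
\]
By the law of large numbers and the Berry--Esseen theorem, all but $o(N)$
coordinates therefore satisfy, uniformly,
\[
r(x)=Q\!\left(\frac{\theta-s(x)}{\sqrt{n\nu\sV}}\right)+o(1).
\]
Choose $\sigma$ with $Q\bigl((\theta-\sigma)/\sqrt{n\nu\sV}\bigr)=I(W)$. Then the
right-hand sides of \eqref{eq:Mlow} and \eqref{eq:Mup} differ by $o(N)$. Finally,
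for uniform $x$, the variable $(s(x)-n\sE)/\sqrt{n\sV}$ converges in
distribution to $\sqrt{1-\nu}\,\xi$.
\end{IEEEproof}

\subsection{Mutual Information}
We now show that~\eqref{eq:cut} is asymptotically tight for $C_\theta$. As in
Reeves and Pfister~\cite{RP}, we bound the variance of a bit estimate by
comparing area theorems for a code and its projections. Random projections that
seldom share a coordinate were used in~\cite{AScam,Pfister}. Here they come from
a hash function, and no automorphisms are involved.

\begin{proposition}
\label{prop:mi}
Consider a sequence of linear codes $C$ of length $N$, each with a random set $K$
of coordinates. Suppose that $K$ contains exactly one of any two given distinct
coordinates with probability at least $1/2$, and that always
\[
\rk(K)+\rk(\bar K)\le\dim C+\eta N,
\]
where $\eta\to0$. If $X$ is uniform on $C$ and $W$ is fixed with $I(W)>0$, then
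$I(X;Y)=M(C)-o(N)$.
\end{proposition}
\begin{IEEEproof}
Write $I_0=I(W)$. The binary entropy function satisfies
$1-h_2(\frac{1-z}2)=\sum_{k\ge1}c_kz^{2k}$, where $c_k=1/(2k(2k-1)\ln2)$ and
$\sum_kc_k=1$. If an input bit $B$ has $\EE(-1)^B=m$, then the mutual information
across $W$ is
\[
j(m)=\sum_kc_k\,\EE[\omega^{2k}]\,(1-m^{2k})\ge I_0(1-m^2).
\]
Note that $c_1>1/2$ and $\EE\omega^2\ge I_0$. If $m$ is random and $m'$ is a
conditional expectation of $m$, Jensen's inequality for the terms with $k\ge2$
gives
\begin{equation}
\label{eq:strong}
\EE j(m')-\EE j(m)\ge\tfrac12I_0\,\EE(m-m')^2.
\end{equation}

Let $Y^p$ retain each output independently with probability $p$ and erase it
otherwise. Couple these observations so that the retained sets increase with
$p$. Let $S$ be side information independent of $Y^p_A$ given $X$.
Differentiating in each retention probability gives the area identity
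\begin{equation}
\label{eq:area}
\frac{d}{dp}I(X;Y^p_A|S)=\sum_{x\in A}
\EE j\bigl(\EE[(-1)^{X_x}|S,Y^p_{A\setminus x}]\bigr).
\end{equation}

\emph{Step 1: bit estimates are nearly trivial or nearly perfect.}
Let $m_x$ be the conditional mean of $(-1)^{X_x}$ given all entries of $Y^p$
except the one at $x$. Put $q_x(p)=\EE m_x^2$, which is nondecreasing in $p$. Let
$K_x$ be whichever of $K,\bar K$ contains $x$, and define $m_x^K$ in the same way
using only the entries in $K_x\setminus x$. For fixed $K$, \eqref{eq:strong} and
\eqref{eq:area} give
\begin{align}
&\frac{I_0}2\sum_x\int_0^1\EE(m_x-m_x^K)^2\,dp\nonumber\\
&\quad\le I(X;Y_K)+I(X;Y_{\bar K})-I(X;Y)\nonumber\\
&\quad=I(Y_K;Y_{\bar K})\le I(X_K;X_{\bar K})\le\eta N.\label{eq:split}
\end{align}

By linearity and channel symmetry, the joint law of $(-1)^{X_x}m_x$ and
$(-1)^{X_x}m_x^K$ is the same for every transmitted word. Condition on $X=0$.
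This leaves $\EE(m_x-m_x^K)^2$ unchanged, and $m_x$ now has mean $q_x$ and
variance $q_x(1-q_x)$. The entries of $Y^p$ are now independent, so $m_x$ has an
orthogonal Efron--Stein decomposition~\cite{ES} into components $m_{x,A}$ with
$x\notin A$. Since $m_x^K$ depends only on entries in $K_x$,
\[
\EE(m_x-m_x^K)^2\ge\sum_{A\not\subseteq K_x}\EE m_{x,A}^2.
\]
A nonempty $A$ fails to lie in $K_x$ with probability at least $1/2$. So the
average of the right-hand side over $K$ is at least $q_x(1-q_x)/2$.
With~\eqref{eq:split} we obtain
\begin{equation}
\label{eq:hard}
\sum_x\int_0^1q_x(1-q_x)\,dp\le4\eta N/I_0.
\end{equation}

\emph{Step 2: the well estimated coordinates give a cut.}
Fix $\varepsilon\in(0,1/2)$, and put $\delta=\varepsilon^2$ and
$\zeta=12\eta/(I_0\varepsilon)$. Take $p_0$ uniform on
$[1-2\varepsilon,1-\varepsilon]$ and let $p_1=p_0+\delta$. By monotonicity, the
mean of $q_x(p_1)-q_x(p_0)$ is at most $\delta/\varepsilon=\varepsilon$. By
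\eqref{eq:hard} and Markov's inequality, we can fix $p_0$ so that
\begin{gather*}
\sum_xq_x(p_0)(1-q_x(p_0))\le\zeta N,\\
\sum_x(q_x(p_1)-q_x(p_0))\le3\varepsilon N.
\end{gather*}
Let $T=\{x:q_x(p_0)\ge1/2\}$. Then
\begin{equation}
\label{eq:U}
\sum_{x\in\bar T}q_x(p_1)\le(2\zeta+3\varepsilon)N,
\end{equation}
and $\sum_{x\in T}(1-q_x(p_0))\le2\zeta N$. Since $|m_x|\ge m_x^2$ and $h_2$ is
concave, $H(X_x|Y^{p_0})\le h_2((1-q_x(p_0))/2)$. Once $\zeta\le1/2$, concavity
again gives
\begin{equation}
\label{eq:T}
H(X_T|Y^{p_0})\le Nh_2(\zeta).
\end{equation}

Let $\Phi(p)=I(X;Y^p_{\bar T}|X_T)$. By~\eqref{eq:area} and~\eqref{eq:strong},
$\Phi$ is concave, and $\Phi(0)=0$. Furthermore,
\begin{align*}
\Phi(p_1)-\Phi(p_0)&=I(X;Y^{p_1}_{\bar T}|X_T,Y^{p_0})\\
&\ge I(X;Y^{p_1}_{\bar T}|Y^{p_0})-Nh_2(\zeta)\\
&\ge\delta I_0\sum_{x\in\bar T}(1-q_x(p_1))-Nh_2(\zeta).
\end{align*}
The last line integrates~\eqref{eq:area} over $[p_0,p_1]$ with $S=Y_T^{p_0}$.
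Each term there is at least $\EE j(m_x)$ evaluated at $p_1$. By concavity,
$\Phi(p_1)\ge(p_1/\delta)(\Phi(p_1)-\Phi(p_0))$. Using \eqref{eq:U} and
\eqref{eq:T}, we conclude that
\begin{align*}
I(X;Y)&\ge I(X_T;Y^{p_1})+\Phi(p_1)\\
&\ge\rk(T)+I_0|\bar T|\\
&\qquad-\bigl(5\varepsilon+2\zeta+(1+1/\delta)h_2(\zeta)\bigr)N.
\end{align*}
Let $\eta\to0$ and then $\varepsilon\to0$. The reverse inequality
is~\eqref{eq:cut}.
\end{IEEEproof}

\begin{proposition}
\label{prop:info}
If $\theta=\theta_n(t)+o(\sqrt n)$ and $X$ is uniform on $C_\theta$, then
$I(X;Y)/N\to\rho_\nu(t)$.
\end{proposition}
\begin{IEEEproof}
Choose independent uniformly random maps $\phi_k:[\ell]\to\mathbb{F}_2$. Let
$\phi(x)=\sum_k\phi_k(x_k)$ and $K=\{x:\phi(x)=1\}$. Two distinct coordinates
receive different values of $\phi$ with probability $1/2$.

Pointwise multiplication of $g_u$ by $\phi_k(x_k)$ changes only the $k$th tensor
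factor. The product is thus a combination of rows $g_{u'}$ with
$\lambda(u')\ge\lambda(u)-1$. Summing over $k$ shows that
$\phi\,C_\theta\subseteq C_{\theta-1}$. Hence
\[
\rk(K)+\rk(\bar K)=\dim(C_\theta+\phi\,C_\theta)\le\dim C_{\theta-1}.
\]
By the central limit theorem, $\dim C_{\theta-1}-\dim C_\theta=o(N)$. Now apply
Propositions~\ref{prop:local} and~\ref{prop:mi}.
\end{IEEEproof}

\subsection{Selection of Rows}
We decode rows in order of increasing weight, as Abbe and Ye~\cite{AY} did for
Ar\i kan's kernel. One selection then serves all values of $t$.

\begin{proposition}
\label{prop:select}
For every channel $W$ with $0<I(W)<1$ there are sets $\cB_m\subseteq[\ell]^m$
such that $P_e(C(\cB_m),W)\le\ell^{-m}$ and, for every real $t$,
\[
\liminf_{m\to\infty}\ell^{-m}
\bigl|\{u\in\cB_m:\lambda(u)\ge\theta_m(t)\}\bigr|\ge\rho_\nu(t).
\]
\end{proposition}
\begin{IEEEproof}
Let $k=\lceil m^{1/4}\rceil$ and $m'=m-k$. Order all of $[\ell]^{m'}$ by
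nondecreasing $\lambda(u)$, form the channels $W^{[u]}$, and put
\[
\cB_m=\{(u,v)\in[\ell]^{m'}\times[\ell]^k:Z(W^{[u]}_v)\le\ell^{-2m}\}.
\]
Lemma~\ref{lem:multi} gives the error bound.

For large $m$ we have $2^{-\ell^{k\sE/2}}\le\ell^{-2m}$. By
Lemma~\ref{lem:uniform}, each $u$ is then paired in $\cB_m$ with at least
$\ell^k(I(W^{[u]})-\varepsilon_k)$ indices $v$. Let $\theta=\theta_m(t)$. Since
$\lambda(v)\ge0$, the quantity under the $\liminf$ is at least
\[
\ell^{-m'}\sum_{u:\lambda(u)\ge\theta}I(W^{[u]})-\varepsilon_k.
\]
The indices in this sum form a final segment of the order. By the chain rule and
channel symmetry, the sum equals the mutual information of a uniform word of the
code $C_\theta$ of length $\ell^{m'}$. As $\theta=\theta_{m'}(t)+o(\sqrt{m'})$,
Proposition~\ref{prop:info} completes the proof.
\end{IEEEproof}

\subsection{Bootstrapping}
The following lemma adapts the threshold phenomenon of Tillich and
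Z\'emor~\cite{TZ} to our channels. We derive it from Talagrand's
inequality~\cite{Talagrand}: a concave function of independent variables in
$[-a,a]$, with Euclidean Lipschitz constant $\sigma$, deviates from a median by
$y$ or more with probability at most $4\exp(-y^2/(16a^2\sigma^2))$.

\begin{lemma}
\label{lem:boot}
Let $I(W)>0$ and $\varepsilon>0$. There are constants $c,d_0>0$ and a channel
$W'$, with $0<I(W')<1$ and $I(W')\ge I(W)-\varepsilon$, that have the following
property. If $C$ is linear and $P_e(C,W')\le1/8$, then every linear subcode $C'$
of minimum distance $d\ge d_0$ satisfies $P_e(C',W)\le4e^{-cd}$.
\end{lemma}
\begin{IEEEproof}
First degrade $W$ to a channel $W_0$ whose log-likelihood ratios have magnitudes
in an interval $[a_0,a_1]\subset(0,\infty)$. To do so, flip the sign of the output
with a small probability, and merge the component of reliability zero, if there
is one, with a small part of another component. The loss in capacity can be made
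arbitrarily small.

Let $L_x$ be the log-likelihood ratios of $W_0$ when the zero word is sent. Given
$|L_x|=a$, the sign is negative with probability $1/(1+e^a)$. For a small
$\gamma>0$, define $W'$ by multiplying all magnitudes by $1-\gamma$ and keeping
their probabilities. Its log-likelihood ratios can be realized as
$(1-\gamma)L'_x$, where $L'$ arises from $L$ by reversing positive entries
independently. Each is reversed with a probability that depends on its magnitude
and is at least some $\pi>0$. Put $\delta=\pi a_0/2$ and
\[
\Gamma(L)=\min_{f\in C'\setminus\{0\}}\frac1{|f|}\sum_{x:f_x=1}L_x,
\]
where $|f|$ is the Hamming weight.

Suppose that $\Gamma(L)<\delta$, and fix a minimizing $f$. We claim that
$\sum_{x:f_x=1}L'_x\le0$ with conditional probability at least $1/2$. This is
clear if $\Gamma(L)\le0$. Otherwise the positive entries of $L$ on the support of
$f$ add up to at least $a_0|f|/2$. The reversals then lower the sum by an amount
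with mean at least $2\delta|f|$ and variance at most $a_1^2|f|$. Chebyshev's
inequality proves the claim for $d\ge d_0=2a_1^2/\delta^2$.

When that sum is nonpositive, ML decoding of $C$ on $W'$ fails with probability
at least $1/2$. Hence $P(\Gamma<\delta)\le4P_e(C,W')\le1/2$, and $\Gamma$ has a
median that is at least $\delta$. The function $\Gamma$ is concave and
$d^{-1/2}$-Lipschitz. Therefore
\[
P_e(C',W)\le P_e(C',W_0)\le P(\Gamma\le0)\le4e^{-\delta^2d/(16a_1^2)}.
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:alg}]
Choose $t'$ with $t<t'<t_{\alpha\nu}(R)$. Take $W'$ from Lemma~\ref{lem:boot},
and write $\rho'$ for the function~\eqref{eq:rho} with $W'$ in place of $W$. For
small enough $\varepsilon$ we have $\rho'_{\alpha\nu}(t')>R$.

Let $m=\lfloor\alpha n\rfloor$ and $k=n-m$. Take the set $\cB_m$ given by
Proposition~\ref{prop:select} for $W'$, and delete the $o(\ell^m)$ indices with
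$\lambda(u)<m\sE/2$. Call the result $\cB$, and order it by nondecreasing
$\lambda(u)$. Define
\[
\cA=\{(u,v)\in\cB\times[\ell]^k:\lambda(u)+\lambda(v)\ge\theta_n(t')\}.
\]

\emph{Rate.} The counts in Proposition~\ref{prop:select} are monotone in $t$, and
$\rho'_\nu$ is continuous. So the bound there holds uniformly on compact
intervals. Let $\xi'$ be a standard Gaussian variable independent of $\xi$. The
central limit theorem for $\lambda(v)$ gives
\[
\liminf_{n\to\infty}\frac{|\cA|}N\ge
\EE\,\rho'_\nu\!\left(\frac{t'-\sqrt{1-\alpha}\,\xi'}{\sqrt\alpha}\right)
=\rho'_{\alpha\nu}(t')>R.
\]
The equality holds because $\sqrt{1-\alpha}\,\xi'+\sqrt{\alpha(1-\nu)}\,\xi$ has
variance $1-\alpha\nu$.

\emph{Error probability.} Form the channels $W^{[u]}$ from $\cB$ and the true
channel $W$. One way to estimate the input of $W^{[u]}$ is ML decoding of a known
coset of the code spanned by the rows $u'\succeq u$ of $\cB$. This is a subcode
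of $C(\cB_m)$, and its distance is $\ell^{\lambda(u)}$ by
Lemma~\ref{lem:distance}. For large $n$, Lemma~\ref{lem:boot} bounds the bit error
probability $p$ of $W^{[u]}$ by $4\exp(-c\ell^{\lambda(u)})$. Since
$Z\le2\sqrt p$,
\[
-\log_2Z(W^{[u]})\ge\tfrac c2\ell^{\lambda(u)}-2.
\]
Applying~\eqref{eq:ksu} $k$ times gives
\[
-\log_2Z(W^{[u]}_v)\ge\ell^{\lambda(v)}
\bigl(\tfrac c2\ell^{\lambda(u)}-2-k\ell\bigr).
\]
Because $\lambda(u)\ge m\sE/2$, the right-hand side is at least
$\frac c4\ell^{\theta_n(t')}$ for all $(u,v)\in\cA$ and large $n$. The decoder of
Lemma~\ref{lem:multi} thus has error probability at most
\[
N2^{-(c/4)\ell^{\theta_n(t')}}=o\bigl(2^{-\ell^{\theta_n(t)}}\bigr).
\]
Its cost is as claimed, since $|\cB|\le N^\alpha$.
\end{IEEEproof}

\subsection{Converse}
\begin{proposition}
\label{prop:converse}
If $t>t_\nu(R)$, then $P^*(n,R)>2^{-\ell^{\theta_n(t)}}$ for all large $n$.
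\end{proposition}
\begin{IEEEproof}
Let $\kappa=\sum_y\min\{W(y|0),W(y|1)\}$. It lies in $(0,1)$ because $0<I(W)<1$.
Suppose that a linear code has a word $f$ of weight $d$. Even a decoder that is
told the pair $\{X,X+f\}$ errs with probability at least $\kappa^d/2$.

Now suppose that, for infinitely many $n$, some $\cA$ with $|\cA|\ge RN$ has
error probability $P_e\le2^{-\ell^{\theta_n(t)}}$. Applying the last remark to
the rows in $\cA$ shows that $C(\cA)\subseteq C_\theta$ with
$\theta=\theta_n(t)-O(1)$. For $X$ uniform on $C(\cA)$, Fano's inequality
and~\eqref{eq:cut} give
\[
(1-P_e)RN-1\le I(X;Y)\le M(C_\theta).
\]
Proposition~\ref{prop:local} then yields $R\le\rho_\nu(t)$, which contradicts
$t>t_\nu(R)$.
\end{IEEEproof}

Theorem~\ref{th:main} follows from Proposition~\ref{prop:converse} and the case
$\alpha=1$ of Theorem~\ref{th:alg}.

\section{Discussion}
\subsection{Dependence on the Kernel}
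If a transitive group of coordinate permutations preserves every $\cF^\mu$, then
it fixes the unique minimizer $s$. In that case $s$ is constant and $\nu(G)=1$.
This applies to Ar\i kan's kernel, where $\sE=1/2$ and $\sV=1/4$.
Theorem~\ref{th:main} then recovers the value $Q^{-1}(R)$ mentioned in the
introduction. For example, with $I(W)=0.5$ and $R=0.4$, the second-order term is
about $-0.84$ under SC decoding, while the optimum is about $0.25$.

For a case with $\nu(G)<1$, take the direct sum of Ar\i kan's kernel and an
identity matrix of size $\ell-2$. It has one partial distance $2$ and all others
$1$, which is the least favorable profile considered in~\cite{TM}. Here $s$
equals $\frac12\log_\ell2$ on two coordinates and $0$ elsewhere, so
\[
\nu(G)=\frac{\ell}{2(\ell-1)}.
\]
For $\ell\ge3$ both inequalities in~\eqref{eq:compare} are strict, and neither of
the previously known values is the answer.

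The proof also explains the parameter. A fraction $1-\nu$ of the variance $\sV$
is tied to positions in the block. It makes the local rate exceed capacity on
some positions while capacity goes unused on others. The remaining fraction
$\nu$ is averaged at each position. The SC value is what this picture gives when
none of the variance is averaged.

\subsection{Limitations}
Theorem~\ref{th:alg} is only an achievability result when $\alpha<1$, and its
decoders do not run in polynomial time. On the erasure channel, Gaussian
elimination attains the optimum of Theorem~\ref{th:main} in polynomial time. We
do not know whether a polynomial-time decoder for some choice of rows can exceed
the SC value on the binary symmetric channel.

Reducing a kernel does not affect SC decoding, but it can change which codes are
spanned by subsets of rows. For a kernel that is not reduced,
Theorem~\ref{th:main} concerns the rows of its reduced form.

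\section{Conclusion}
Among codes spanned by rows of $G^{\otimes n}$, the best second-order term at
rate $R$ is the root of $\rho_{\nu(G)}(t)=R$. This answers the optimality
question of~\cite{TM} in the negative for every polarizing kernel in reduced
form, and it gives the exact size of the loss. Part of that loss can be recovered
in decoding time $2^{N^\alpha}\mathrm{poly}(N)$, however small $\alpha>0$ is.

\end{document}
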